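# Smith theory and the Segal conjecture for mapping spaces.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite $p$-group act on two finite complexes $K$ and $Y$. The space of maps from $K$ to $Y$ is usually infinite dimensional, so the classical fixed point theorems do not apply to it. We prove that Anderson's cochain algebra always commutes with the Borel construction. We deduce the localization theorem and the Segal conjecture for the space of maps into the $p$-completion of $Y$, when the fixed sets of $Y$ are nilpotent and those of the mapping space have finitely many components. This removes the connectivity hypothesis from a theorem of Carlsson. For actions on the source in the classical range, we also prove a degreewise Smith inequality with an explicit constant. Applied to the source $EG$, the method derives the Sullivan conjecture from the Eilenberg–Moore theorem and the classical localization theorem.

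# Introduction.

Anderson [1] attached a cochain complex to a simplicial set $K$ and a space $Y$. By the work of Bott–Segal [6], Bendersky–Gitler [3] and Patras–Thomas [23], it computes the cohomology algebra of the mapping space $Y^{|K|}$ when $\dim K$ does not exceed the connectivity of $Y$. Patras and Thomas used it to decompose this cohomology under a finite group $G$ acting on $K$, when $|G|$ is invertible in the coefficient field.

When $G$ is a $p$-group and the field is $\mathbf F_p$, there is no such decomposition. What takes its place is the comparison of a $G$-space with its fixed points, which are here the mapping space $Y^{|K|/G}$. For finite complexes, this comparison is made by three theorems: the Smith–Floyd inequality and the localization theorem [5, 24], and the Segal conjecture, proved by Carlsson [9]. All three fail for the infinite dimensional space $EG$, and one has to ask whether they hold for mapping spaces.

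The closest earlier result is also due to Carlsson [10]. He determined the homotopy fixed points of the stabilized mapping space, assuming that each $Y^H$ is simple and $\dim(K^H)$-connected. Bergsaker and Rognes [4] proved the Segal conjecture for smash powers, which correspond to $K=G$. Dwyer and Wilkerson [14] extended the localization theorem to homotopy actions on spaces with finite cohomology; see also [8]. Carlsson's hypothesis already excludes the space of maps from $S^d$ to $S^m$ as soon as $d\ge m$.

We obtain three groups of results. First, we prove the localization theorem (Theorem 1) and the Segal conjecture (Theorem 2) for $p$-completed mapping spaces, with no relation between $\dim K$ and the connectivity of $Y$. They apply, for instance, to every action of a finite $p$-group on the source of $\mathrm{Map}(S^d,S^m_p)$, for $m\geq 2$ and $d\neq m,2m-1$.

Second, let $G=C_p$ act on a $d$-dimensional $K$, and let $Y$ be $r$-connected of dimension $D$, with $d\le r<D$. We prove that the mod $p$ Betti numbers satisfy
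$$\sum_{i\le n}b_i\big(Y^{|K|/G}\big)\ \le\ \sum_{i\le cn}b_i\big(Y^{|K|}\big),\qquad c=\frac{pD}{r+1-d}$$
(Theorem 3). At $p=2$, the constant is asymptotically optimal for spherical targets.

Third, taking $K=EG$, we extend the localization theorem for $C_p$ to all actions on finite type spaces whose cohomology is locally finite over the Steenrod algebra (Theorem 4). The Sullivan conjecture for $C_p$ is an immediate corollary. That corollary is of course known [11, 15, 16, 21, 22].

The key point is Proposition 2. The error made by commuting Anderson's construction with the Borel construction is periodic, and it is also bounded below, so it vanishes. Several other ingredients are borrowed. The lower bound comes from known results of $p$-adic homotopy theory [13, 18, 19, 25]. The passage of the Segal conjecture through a function complex is in the spirit of [10]. The cosimplicial resolution of homotopy fixed points is used in [12, 22], and the filtration of 3.3 is an equivariant variant of that of [2].

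We have not removed the connectivity hypothesis from the inequality. Outside the classical range, Theorem 1 gives no bound on the degrees involved.

**Content.** 1. Cosimplicial spaces and Borel constructions. 2. Cochain algebra of an equivariant mapping space. 3. Finite $p$-group actions on mapping spaces.

# 1 Cosimplicial spaces and Borel constructions.

In this section we identify the cochain algebra of an arbitrary cosimplicial space, and show that it commutes with Borel constructions for finite $p$-groups.

## 1.1 Notations.

We fix a prime $p$. Cochains, cohomology and Betti numbers $b_i$ have coefficients in $\mathbf F_p$. Limits, colimits and totalizations are homotopy invariant ones.

- $G$ is a finite $p$-group, $C_p$ is the cyclic group of order $p$, and $WH=N_G(H)/H$.
- $Z_{hG}$ is the Borel construction of a $G$-space $Z$, and $H^*_G(Z)=H^*(Z_{hG})$.
- $M^{hG}$ denotes homotopy fixed points, so that $C^*(Z_{hG})\simeq C^*(Z)^{hG}$.
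- $u\in H^2(BC_p)$ is the Euler class of the standard complex character.
- A space is *of finite type* if all its $b_i$ are finite.
- A connected space is *$p$-adic* if it is nilpotent, of finite type, and $p$-complete in the sense of Bousfield–Kan.

We use two standard facts [7, Ch. VI], [20]. The $p$-completion of a connected nilpotent finite complex is $p$-adic, and has the same cohomology. If the components of three spaces are $p$-adic, so are the components of any homotopy pullback of them.

## 1.2 Pro-$p$ spaces.

A space is *$p$-finite* if it has finitely many components, each with finitely many nontrivial homotopy groups, all of them finite $p$-groups. A *pro-$p$ space* $\mathbf T=\{T_\alpha\}$ is a pro-object in the $\infty$-category of $p$-finite spaces. We put $C^*(\mathbf T)=\operatorname{colim}C^*(T_\alpha)$ and $\lim\mathbf T=\lim T_\alpha$. The functor $\lim$ has a left adjoint $Z\mapsto\widehat Z$. The following facts can be found in [18, 22]; the last one is Dwyer's form of the Eilenberg–Moore theorem [13].

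**(P1)** For every space $Z$, $C^*(\widehat Z)\simeq C^*(Z)$.

**(P2)** A map of pro-$p$ spaces is an equivalence if it induces an isomorphism in cohomology, or an equivalence on $\lim$. Moreover $\pi_0\lim\mathbf T=\lim\pi_0T_\alpha$.

**(P3)** If $Z$ has finitely many components, all $p$-adic, then $Z\to\lim\widehat Z$ is an equivalence.

**(P4)** For maps $A\to C\leftarrow B$ of $p$-finite spaces, $C^*(A)\otimes^L_{C^*(C)}C^*(B)\simeq C^*(A\times_CB)$.

## 1.3 The cochain algebra of a cosimplicial space.

For a simplicial cochain complex $M_\bullet$, let $|M_\bullet|$ be its colimit. It is the direct sum total complex of the normalized bicomplex. For a cosimplicial space $Z^\bullet$, we put
$$\mathcal A(Z^\bullet)=|C^*(Z^\bullet)|.$$
This is the complex written $|NC(Z)|^*$ in [23]. A coaugmentation $X\to Z^\bullet$ induces a map $\phi:\mathcal A(Z^\bullet)\to C^*(X)$. We call the coaugmentation *convergent* if $\phi$ is a quasi-isomorphism.

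**Proposition 1** *For every cosimplicial space $Z^\bullet$, there is a natural quasi-isomorphism $\mathcal A(Z^\bullet)\simeq C^*(\operatorname{Tot}\widehat Z^\bullet)$. In particular, $H^i\mathcal A(Z^\bullet)=0$ for $i<0$.*

**Proof.** View $C^*$ as a functor with values in $E_\infty$-algebras. By (P4), it takes finite limits of $p$-finite spaces to colimits. Its extension to pro-objects therefore takes finite limits and cofiltered limits, hence all limits, to colimits. Colimits of simplicial $E_\infty$-algebras are computed on the underlying complexes, and (P1) concludes. $\diamond$

## 1.4 Borel constructions.

**Proposition 2** *For every cosimplicial $G$-space $Z^\bullet$, the natural map*
$$\mathcal A(Z^\bullet_{hG})\longrightarrow\mathcal A(Z^\bullet)^{hG}$$
*is a quasi-isomorphism.*

The statement exchanges a colimit and an infinite limit, and it is false for general simplicial complexes of $G$-modules. For $M_\bullet=\mathbf F_p[G^{\bullet+1}]$, the complex $|M_\bullet^{hG}|$ computes the homology of $G$, whereas $|M_\bullet|^{hG}$ computes its cohomology.

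**Proof.** Assume first that $G=C_p$, and let $G$ act freely on $S^1$ by rotations. For a complex $M$ of $G$-modules, the Gysin sequence identifies the cone of
$$u:M^{hG}[-2]\to M^{hG}$$
naturally with $\operatorname{Hom}_G(C_*(S^1),M)$. Since $C_*(S^1)$ is a finite complex of finitely generated free modules, this functor of $M$ commutes with colimits.

Let $C$ be the cone of the map in the statement. By what precedes, multiplication by $u$ is bijective on $H^*(C)$. Apply Proposition 1 to $Z^\bullet_{hG}$ and to $Z^\bullet$. It shows that neither $\mathcal A(Z^\bullet_{hG})$ nor $\mathcal A(Z^\bullet)^{hG}$ has cohomology in negative degrees. Thus $H^i(C)=0$ for $i<-1$, and periodicity forces $H^*(C)=0$.

In general, let $N$ be a normal subgroup of index $p$. The map factors as
$$\mathcal A(Z^\bullet_{hG})\to\mathcal A(Z^\bullet_{hN})^{hG/N}\to\big(\mathcal A(Z^\bullet)^{hN}\big)^{hG/N}.$$
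The first arrow is a quasi-isomorphism by the case of $C_p$, and the second by induction on $|G|$. $\diamond$

# 2 Cochain algebra of an equivariant mapping space.

We now compare these algebras with the cochains of a mapping space and of its fixed sets. We then pass from cochains to suspension spectra.

## 2.1 The cosimplicial model.

Let $K$ be a $G$-simplicial set with each $K_n$ finite, and let $W$ be a $G$-space. The group acts on maps by conjugation. For $H\le G$, we have
$$\mathrm{Map}(|K|,W)^H\simeq\operatorname{Tot}\mathrm{Map}(K_\bullet,W)^H,\qquad \mathrm{Map}(K_n,W)^H=\prod_{\sigma\in K_n/H}W^{H_\sigma},$$
where $H_\sigma$ is the stabilizer of a representative of $\sigma$.

Until the end of 3.2, we work in the following situation:

$(\star)$ *$K$ and $Y$ are finite $G$-simplicial sets, and every component of every $|Y|^H$ is nilpotent.*

Let $|Y|\to Y_p$ be the equivariant $p$-completion. It is obtained by completing the diagram of fixed sets and applying Elmendorf's theorem, so that $(Y_p)^H$ is the $p$-completion of $|Y|^H$. We put
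$$X=\mathrm{Map}(|K|,Y_p),\qquad Z^\bullet=\mathrm{Map}(K_\bullet,Y_p).$$
Each $Z^n$ receives an equivariant map from the finite $G$-complex $|Y^{K_n}|$. By the product formula above, this map is a cohomology isomorphism on all fixed sets.

If $G$ acts trivially on $Y$, then $Y_p$ is the ordinary completion, and $X^H=\mathrm{Map}(|K|/H,Y_p)$.

## 2.2 Convergence.

**Proposition 3** *Let $H\le G$.*

*1) For every component $F$ of $X^H$, the map $H^*\mathcal A((Z^\bullet)^H)\to H^*(F)$ is onto.*

*2) If $X^H$ has finitely many components, then it is of finite type, and $(X^H)_{hQ}\to((Z^\bullet)^H)_{hQ}$ is convergent for every $Q\le WH$.*

Part 2) for $Q=1$ is close to Shipley's convergence theorem [25].

**Proof.** By induction on the $H$-cells of $|K|$, the space $X^H$ is obtained from the spaces $(Y_p)^{H_\sigma}$ by finitely many homotopy pullbacks. Its components are therefore $p$-adic.

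Let $\mathbf T=\{T_\alpha\}$ be the totalization of the pro-$p$ completion of $(Z^\bullet)^H$. By Proposition 1, $C^*(\mathbf T)\simeq\mathcal A((Z^\bullet)^H)$. By (P3), applied in each cosimplicial degree, $\lim\mathbf T\simeq X^H$.

Let $F_\alpha$ be the component of $T_\alpha$ that receives $F$, and put $\mathbf F=\{F_\alpha\}$. By (P2), $\lim\mathbf F\simeq F$. By (P3), the canonical map $\widehat F\to\mathbf F$ is an equivalence on $\lim$, hence an equivalence. Thus $H^*(F)=\operatorname{colim}H^*(F_\alpha)$. Each map $H^*(T_\alpha)\to H^*(F_\alpha)$ is onto, which proves 1).

If $X^H$ has finitely many components, the same argument shows that $\widehat{X^H}\to\mathbf T$ is an equivalence. This is 2) for $Q=1$. For general $Q$, take homotopy fixed points of the equivariant quasi-isomorphism $\phi$ and apply Proposition 2. $\diamond$

The finiteness condition is mild. Suppose that $G$ acts trivially on a simply connected $Y$, and that $H^i(K;\mathbf Q)=0$ whenever $\pi_i(Y)$ is infinite. Since $H^i(K/H;\mathbf Q)=H^i(K;\mathbf Q)^H$, all the groups $H^i(K/H;\pi_iY_p)$ are finite. By obstruction theory, every $X^H$ then has finitely many components. This covers $|K|\simeq S^d$ and $|Y|\simeq S^m$, for $m\geq 2$ and $d\ne m,2m-1$.

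## 2.3 Stable convergence.

A map of spectra is a *$p$-adic equivalence* if it becomes an equivalence after smashing with the Moore spectrum $\mathbf S/p$.

**Lemma 1** *Let $T\to T^\bullet$ be a convergent coaugmentation of spaces of finite type. Then $\Sigma^\infty_+T\to\operatorname{Tot}\Sigma^\infty_+T^\bullet$ is a $p$-adic equivalence.*

**Proof.** Consider the spectra $E$ for which
$$E\wedge T_+\to\operatorname{Tot}(E\wedge T^\bullet_+)$$
is an equivalence. They form a class closed under shifts and extensions. This class contains $H\mathbf F_p$: by the finite type hypothesis, the map is then the linear dual of $\phi$. It therefore contains all the Postnikov sections $E_k=\tau_{\le k}(\mathbf S/p)$.

For any space $U$, we have $\mathbf S/p\wedge U_+\simeq\lim_kE_k\wedge U_+$. Limits commute with $\operatorname{Tot}$, so the class contains $\mathbf S/p$. Finally, smashing with the finite spectrum $\mathbf S/p$ commutes with $\operatorname{Tot}$. $\diamond$

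# 3 Finite $p$-group actions on mapping spaces.

## 3.1 The localization theorem.

Let $V$ be an elementary abelian $p$-group. Let $S\subset H^*(BV)$ be the multiplicative set generated by the Euler classes of the nontrivial complex characters. We call a $V$-space $T$ a *Smith space* if
$$S^{-1}H^*_V(T)\to S^{-1}H^*_V(T^V)$$
is an isomorphism. The classical localization theorem states that finite $V$-complexes are Smith spaces [5, 24].

**Theorem 1** *Assume $(\star)$, with $G=V$.*

*1) For every component $F$ of $X^V$, the restriction*
$$S^{-1}H^*_V(X)\longrightarrow S^{-1}H^*(BV)\otimes H^*(F)$$
*is onto.*

*2) If $X$ and $X^V$ have finitely many components, then $X$ is a Smith space.*

The proof uses the following observation.

**Lemma 2** *Let $T^\bullet$ be a cosimplicial $V$-space whose terms are Smith spaces. Then restriction induces an isomorphism*
$$S^{-1}H^*\mathcal A(T^\bullet_{hV})\cong S^{-1}H^*(BV)\otimes H^*\mathcal A((T^\bullet)^V).$$

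**Proof.** The relative cochain complexes of the pairs $(T^n_{hV},\,BV\times(T^n)^V)$ form a simplicial $C^*(BV)$-module, whose terms have $S$-torsion cohomology. Modules with $S$-torsion cohomology are closed under shifts, retracts, extensions and filtered colimits. By the skeletal filtration, the colimit of this simplicial module also has $S$-torsion cohomology. It remains to note that $\mathcal A(BV\times(T^\bullet)^V)\simeq C^*(BV)\otimes\mathcal A((T^\bullet)^V)$. $\diamond$

**Proof of Theorem 1.** By 2.1 and the classical theorem, each $Z^n$ is a Smith space. Consider the commutative square
$$\begin{array}{ccc}
S^{-1}H^*\mathcal A(Z^\bullet_{hV})&\longrightarrow&S^{-1}H^*(BV)\otimes H^*\mathcal A((Z^\bullet)^V)\\
\downarrow&&\downarrow\\
S^{-1}H^*_V(X)&\longrightarrow&S^{-1}H^*_V(X^V).
\end{array}$$
The top arrow is an isomorphism by Lemma 2. By Proposition 3.1), the right arrow becomes onto after restriction to $F$, which gives 1). Under the hypothesis of 2), both vertical arrows are isomorphisms by Proposition 3.2). $\diamond$

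Suppose that $V$ acts trivially on a connected $Y$. Then part 1) also holds for the uncompleted space $Y^{|K|}$. Indeed, each component of $Y^{|K|/V}$ has the same cohomology as the component of $X^V$ to which it maps [7, VI.7.1].

Some finiteness of $Y$ is needed. Let $p=2$, $K=G=C_2$ and $Y=\mathbf RP^\infty$. Write $t$ and $x$ for the generators of $H^1(BG)$ and $H^1(Y)$. The localized restriction has image $\mathbf F_2[t^{\pm1},x(x+t)]$, which does not contain $x$.

## 3.2 The Segal conjecture.

For a $G$-space $T$, tom Dieck's splitting [17, Ch. V] and the comparison of fixed points with homotopy fixed points give a natural map
$$\gamma_T:\ \Gamma(T):=\bigvee_{(H)}\Sigma^\infty_+(T^H)_{hWH}\ \simeq\ (\Sigma^\infty_GT_+)^G\longrightarrow(\Sigma^\infty_+T)^{hG}.$$
The wedge runs over the conjugacy classes of subgroups of $G$. Carlsson's theorem [9], applied to the subgroups of $G$ and extended by induction on cells, states that $\gamma_T$ is a $p$-adic equivalence for every finite $G$-complex $T$.

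**Theorem 2** *Assume $(\star)$, and assume that every $X^H$ has finitely many components. Then*
$$\bigvee_{(H)}\Sigma^\infty_+\big(\mathrm{Map}_H(|K|,Y_p)\big)_{hWH}\longrightarrow\big(\Sigma^\infty_+\mathrm{Map}(|K|,Y_p)\big)^{hG}$$
*is a $p$-adic equivalence.*

**Proof.** Consider the commutative square
$$\begin{array}{ccc}
\Gamma(X)&\xrightarrow{\ \gamma_X\ }&(\Sigma^\infty_+X)^{hG}\\
\downarrow&&\downarrow\\
\operatorname{Tot}\Gamma(Z^\bullet)&\longrightarrow&\operatorname{Tot}(\Sigma^\infty_+Z^\bullet)^{hG}.
\end{array}$$
Limits preserve $p$-adic equivalences. We check that three of the sides are $p$-adic equivalences.

A $G$-map that is a cohomology isomorphism on all fixed sets induces $p$-adic equivalences on the source and the target of $\gamma$. By 2.1 and Carlsson's theorem, each $\gamma_{Z^n}$ is therefore a $p$-adic equivalence. Hence so is the bottom arrow.

The right arrow is obtained by applying $(-)^{hG}$ to $\Sigma^\infty_+X\to\operatorname{Tot}\Sigma^\infty_+Z^\bullet$. The latter is a $p$-adic equivalence by Proposition 3.2) and Lemma 1.

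The left arrow is the finite wedge of the maps
$$\Sigma^\infty_+(X^H)_{hWH}\to\operatorname{Tot}\Sigma^\infty_+((Z^\bullet)^H)_{hWH}.$$
The Borel constructions involved are of finite type. These maps are thus $p$-adic equivalences, by Proposition 3.2) with $Q=WH$ and Lemma 1. $\diamond$

Theorems 1 and 2 hold, with the same proofs, for spaces of based maps when the base points are fixed.

## 3.3 A Smith inequality.

In this subsection, $G$ acts on the source only and nothing is completed. We write $Y^{|L|}$ for $\mathrm{Map}(|L|,|Y|)$. When $\dim L$ is at most the connectivity of $Y$, the coaugmentation $Y^{|L|}\to Y^{L_\bullet}$ is convergent [23, Proposition 3].

**Theorem 3** *Let $Y$ be an $r$-connected finite simplicial set of dimension $D>r$. Let a group $G$ of order $p^a$ act on a finite simplicial set $K$ of dimension $d\le r$. Put $c=pD/(r+1-d)$. Then, for every $n\ge0$,*
$$\sum_{i\le n}b_i\big(Y^{|K|/G}\big)\le\sum_{i\le c^an}b_i\big(Y^{|K|}\big).$$

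If $N$ is a normal subgroup of index $p$, then $G/N$ acts on $K/N$, which has dimension $d$. By induction, we may therefore assume that $G=C_p$. We put $L=K/G$, and use normalized cochains of simplicial sets.

Let $A$ be a finite $G$-set. For each invariant subset $B\subset A$, the projection $Y^A\to Y^B$ embeds $C^*(Y^B)$ in $C^*(Y^A)$. Let $\mathcal F_J(A)$ be the sum of these subcomplexes, taken over the $B$ with at most $J$ orbits. It is functorial in $A$, because the image of such a $B$ under a $G$-map again has at most $J$ orbits.

Choose a vertex of $Y$. For each orbit $o$, split the functions on the simplices of $Y^o$ into the constant ones and those vanishing at the base point. This gives an equivariant decomposition
$$\mathcal F_J(A)=\bigoplus_{U\subset A/G,\ |U|\le J}\widetilde C^*(W_U),\qquad W_U=\bigwedge_{o\in U}Y^o.\tag{$\star\star$}$$
For a set with trivial action, $W_U=Y^{\wedge U}$.

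**Lemma 3** *Let $M$ be a finite simplicial set of dimension at most $d$, with trivial action. The map $|\mathcal F_J(M_\bullet)|\to\mathcal A(Y^{M_\bullet})$ is an isomorphism in cohomology in degrees $<(J+1)(r+1-d)$.*

**Proof.** In simplicial degree $s$, the quotient $\mathcal F_j/\mathcal F_{j-1}$ is the sum of the $\widetilde C^*(Y^{\wedge U})$ over the $j$-element subsets $U\subset M_s$. Each summand has cohomology in degrees $\ge j(r+1)$. The degeneracies are injective, so they carry summands isomorphically onto summands. The normalized complex thus involves only those $U$ that lie in the image of no degeneracy.

An $s$-simplex of $M$ lies in the image of all but at most $d$ of the $s$ degeneracies $M_{s-1}\to M_s$. Consequently there is no such $U$ when $s>jd$. It follows that $|\mathcal F_j/\mathcal F_{j-1}|$ has cohomology in degrees $\ge j(r+1-d)$. The filtration is exhaustive, and the lemma follows. $\diamond$

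**Lemma 4** *The restriction to fixed points*
$$|\mathcal F_J(K_\bullet)^{hG}|\longrightarrow|\mathcal F_J(L_\bullet)^{hG}|\simeq C^*(BG)\otimes|\mathcal F_J(L_\bullet)|$$
*is onto in cohomology in degrees $\ge pJD$.*

**Proof.** The restriction $\mathcal F_J(A)\to\mathcal F_J(A/G)$ respects $(\star\star)$. On the summand indexed by $U$, it is the restriction from $W_U$ to $W_U^G=Y^{\wedge U}$. It is therefore onto, with kernel $\bigoplus_U C^*(W_U,W_U^G)$.

This kernel is a complex of free $G$-modules concentrated in degrees $\le pJD$. Its homotopy fixed points thus have no cohomology above $pJD$. Taking the colimit of a simplicial complex preserves this upper bound. The long exact sequence concludes. $\diamond$

**Proof of Theorem 3.** Put $J=\lfloor n/(r+1-d)\rfloor$ and $N=\lfloor cn\rfloor$. Then $N\ge n$, $N\ge pJD$ and $n<(J+1)(r+1-d)$. The maps $\phi$ give a commutative square
$$\begin{array}{ccc}
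H^N|\mathcal F_J(K_\bullet)^{hG}|&\longrightarrow&H^N\big(C^*(BG)\otimes|\mathcal F_J(L_\bullet)|\big)\\
\downarrow&&\downarrow\\
H^N_G(Y^{|K|})&\longrightarrow&H^N(BG\times Y^{|L|}).
\end{array}$$
The top arrow is onto by Lemma 4. By Lemma 3 and the convergence for $L$, the image of the right arrow contains
$$\bigoplus_{i\le n}H^{N-i}(BG)\otimes H^i(Y^{|L|}).$$
Hence $\dim H^N_G(Y^{|K|})\ge\sum_{i\le n}b_i(Y^{|L|})$.

On the other hand, $\dim H^j(C_p;E)\le\dim E$ for every finite dimensional module $E$. The Serre spectral sequence then gives $\dim H^N_G(Y^{|K|})\le\sum_{i\le N}b_i(Y^{|K|})$. $\diamond$

The dilation of degrees cannot be avoided. Let $p=2$, let $G=C_2$ act antipodally on $|K|=S^d$ with $d\ge2$, and let $Y=\Delta^m/\partial\Delta^m$ with $m>2d$. Lemma 3 with $J=1$ shows that, for $M$ of dimension $d$ and $i<2(m-d)$,
$$\widetilde H^i(Y^{|M|})\cong H_{m-i}(M).$$
Therefore
$$\sum_{i\le m}b_i\big(Y^{\mathbf RP^d}\big)=d+2,\qquad\sum_{i<2(m-d)}b_i\big(Y^{S^d}\big)=3.$$
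Any valid constant is thus at least $2(m-d)/m$, while Theorem 3 gives $2m/(m-d)$. Both tend to $2$ as $m\to\infty$.

## 3.4 The source $EG$.

Proposition 2 and Lemma 2 do not require the source to be finite. We end by applying them to $K_n=G^{n+1}$, for $G=C_p$.

For a $G$-space $W$, let $\widehat W^{hG}$ denote the homotopy fixed points of $\widehat W$, formed in pro-$p$ spaces. A module over the Steenrod algebra is *locally finite* if each element generates a finite submodule.

**Theorem 4** *Let $G=C_p$ act on a space $W$ of finite type with locally finite cohomology. Then the restriction*
$$H^*_G(W)[u^{-1}]\longrightarrow H^*(BG)[u^{-1}]\otimes H^*(\widehat W^{hG})$$
*is an isomorphism.*

For finite cohomology, compare [14].

**Proof.** Put $T^\bullet=\mathrm{Map}(G^{\bullet+1},W)$, coaugmented by the constant maps. Forgetting the action, $G^{\bullet+1}$ is simplicially contractible, so $W\to T^\bullet$ is convergent. By Proposition 2,
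$$\mathcal A(T^\bullet_{hG})\simeq C^*(W_{hG}).$$
Next, $(T^n)^G\cong W^{G^n}$. By (P2) and the Künneth formula, pro-$p$ completion commutes with finite products of spaces of finite type. Hence the totalization of the completion of $(T^\bullet)^G$ is $\widehat W^{hG}$, and Proposition 1 gives
$$\mathcal A((T^\bullet)^G)\simeq C^*(\widehat W^{hG}).$$
By Lemma 2, it remains to show that each $T^n$ is a Smith space. If $W$ is a finite $G$-complex, this is the classical theorem.

In general, $T^n$ is the $p$-th power of $W'=W^{G^n}$ with the cyclic permutation action, and $H^*(W')$ is locally finite. Put $R=H^*(BG)[u^{-1}]$. By Steenrod's computation [26, Ch. VII–VIII], $H^*_G(T^n)[u^{-1}]$ is the free $R$-module on the external powers of a homogeneous basis of $H^*(W')$. The external power of $x$ restricts on the diagonal to the total operation
$$St(x)=a_0\otimes x+\sum_{i>0}a_i\otimes\theta_ix.$$
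Here $a_0$ is a unit of $R$, the $\theta_i$ are Steenrod operations of positive degree, and $St$ is linear in each degree.

For every finite submodule $E\subset H^*(W')$, the $R$-linear extension of $St$ is a triangular endomorphism of $R\otimes E$ with invertible diagonal. It is therefore bijective. Since $H^*(W')$ is the filtered union of these submodules, $T^n$ is a Smith space. $\diamond$

**Corollary 1** *(Sullivan conjecture for $C_p$, in profinite form [11, 15, 16, 21, 22].) Suppose that $W$ is a finite $C_p$-complex, or that $W$ is of finite type with locally finite cohomology and trivial action. Then $\widehat{W^G}\to\widehat W^{hG}$ is an equivalence.*

**Proof.** In both cases $W$ is a Smith space. Comparing with Theorem 4, we see that $H^*(\widehat W^{hG})\to H^*(W^G)$ becomes an isomorphism after tensoring with $H^*(BG)[u^{-1}]$. It is therefore an isomorphism, and (P2) applies. $\diamond$
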